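\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\convd}{\xrightarrow{\ d\ }}
\newcommand{\convp}{\xrightarrow{\ p\ }}
\newcommand{\tind}{t_{\mathrm{ind}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mI}{\mathsf{I}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mU}{\mathsf{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
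\numberwithin{equation}{section}

\title{A counting proof of the graphon limit of random cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uniform labelled and unlabelled cographs converge to the same random graphon. We prove this by finite counting arguments, without generating series, asymptotic enumeration or branching processes.
\end{abstract}

\maketitle

\section{Introduction}

A cograph is a graph that can be built from single vertices by disjoint unions and complements. Such graphs are encoded by rooted trees with alternating signs, called cotrees~\cite{CLS}. Let $\mG_n$ be a uniform cograph with vertex set $[n]=\{1,\dots,n\}$, and let $\mU_n$ be uniform among the isomorphism classes of cographs with $n$ vertices. We give a short proof of the following theorem, due to Stufler~\cite{S19} and, independently, to Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot~\cite{BBFGMP}.

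\begin{theorem}\label{te:main}
There is a random graphon $W_{1/2}$ such that, as $n\to\infty$,
\[
\mG_n\convd W_{1/2}\qquad\text{and}\qquad \mU_n\convd W_{1/2}.
\]
On a suitable common probability space both limits hold almost surely, and hence in probability.
\end{theorem}

The limit, known as the Brownian cographon, is specified in Definition~\ref{def:W}. The 2019 preprint of~\cite{S19} treats it as deterministic and asserts convergence in probability. This needs the correction made above, because the edge density of $W_{1/2}$ has variance $1/30$ (Remark~\ref{re:random}). The distributional form is the one found in~\cite{BBFGMP} and quoted in~\cite{S26}.

We know of two earlier proofs. The one in~\cite{S19} uses local limit theorems for subtrees of conditioned Galton--Watson trees, in the spirit of Aldous~\cite{A}. The labelled case rests on such a theorem from~\cite{BBFS}, and the unlabelled case requires a Boltzmann sampler and a new two-type version. The proof in~\cite{BBFGMP} computes generating series of cotrees with marked leaves and applies singularity analysis, separately for each model. Lenoir~\cite{Le} extends that method to other labelled classes.

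Like both proofs, ours starts from the cotree encoding and from a criterion of Diaconis and Janson~\cite{DJ}, which reduces the problem to the subgraph induced by $k$ random vertices. The rest is elementary. In the labelled case we condition on the number of vertices at which something is attached to the subtree spanned by $k$ leaves. The probability of each signed shape is then \emph{exactly} proportional to a binomial coefficient (Lemma~\ref{le:exact}). This one formula shows that the limiting shape is binary, that it is uniform, and that its signs are independent and fair, provided that the height of a leaf tends to infinity. No rate is needed, so a double count suffices (Lemma~\ref{le:height}). The unlabelled case is deduced from the labelled one. Contracting the parts of the tree moved by a random automorphism leaves a uniform labelled tree (Lemma~\ref{le:contract}). These parts are small simply because the number of unlabelled trees at least doubles with each extra leaf (Lemma~\ref{le:small}). The argument does not give the finer results of~\cite{S19} on distances in the cotree.

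Several ideas come from earlier work. Exchanging subtrees to balance the parities of heights appears for separable permutations in~\cite[Sec.~6]{BBFGP}, where it is combined with convergence to the Brownian excursion. Passing to labelled objects with an automorphism is classical~\cite{J} and is also used in~\cite{BBFGMP}. That the fixed vertices form a simpler random tree with small attachments was shown for P\'olya trees by Panagiotou and Stufler~\cite{PS}; see also~\cite{GJW,S25}, and Fusy and Pivoteau~\cite{FP} for trees counted by leaves. Lemma~\ref{le:contract} adapts this principle to cotrees. The last step, that substituting small graphs for vertices preserves a graphon limit, parallels the dense regime of~\cite{S26}.

\section{Graphons and sampled subgraphs}

A \emph{graphon} is a symmetric measurable map $W\colon[0,1]^2\to[0,1]$. The induced density in $W$ of a graph $H$ on $[k]$ is
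\[
\tind(H,W)=\int_{[0,1]^k}\ \prod_{ij\in E(H)}W(x_i,x_j)\prod_{ij\notin E(H)}\bigl(1-W(x_i,x_j)\bigr)\,\mathrm{d}x,
\]
where the products range over pairs $i<j$. We identify graphons having the same densities. They then form a compact metric space under the cut distance, and convergence in this space is convergence of all densities~\cite{Lo}. A finite graph is viewed as the step function given by its adjacency matrix.

For a graph $G$ with at least $k$ vertices, sample $v_1,\dots,v_k$ uniformly without replacement. Let $G[k]'$ be the graph on $[k]$ in which $ij$ is an edge when $v_iv_j$ is an edge of $G$.

\begin{lemma}[{\cite[Thm.~3.1, Cor.~3.3, Rem.~6.1]{DJ}}]\label{le:DJ}
For each $n$ let $\mC_n$ be a random graph with $n$ vertices. Suppose that $\Prob(\mC_n[k]'=H)$ has a limit $q_H$ for every $k\ge2$ and every graph $H$ on $[k]$. Then $\mC_n$ converges in distribution to a random graphon $W$, whose law is characterized by $\Ex[\tind(H,W)]=q_H$ for all $H$.
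\end{lemma}

\section{Hierarchies and cotrees}

A \emph{hierarchy} on a finite non-empty set $X$ is a rooted unordered tree whose leaves are labelled bijectively by $X$ and whose internal vertices have at least two children each. It is \emph{binary} if they have exactly two. We write $\cT(X)$ for the set of hierarchies on $X$. The \emph{height} of a vertex is its distance from the root.

We identify each vertex with the set of leaves descending from it. A hierarchy is then the same as a family of non-empty subsets of $X$ that contains $X$ and all singletons, and in which any two members are nested or disjoint.

A \emph{signed hierarchy} $D$ carries a sign $\oplus$ or $\ominus$ at each internal vertex. It defines a graph $\psi(D)$ on $X$, in which two leaves are adjacent when their lowest common ancestor has sign $\oplus$. We call $D$ a \emph{cotree} if adjacent internal vertices always have opposite signs.

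\begin{proposition}[\cite{CLS}]\label{pr:cotree}
The map $\psi$ is a bijection from the cotrees on $X$ to the cographs on $X$. It commutes with relabelling.
\end{proposition}

For $|X|\ge2$ a cotree amounts to a pair $(T,e)$ of a hierarchy and a sign: the internal vertices with sign $e$ are those of even height. Throughout, $n\ge2$, the hierarchy $\mT_n$ is uniform in $\cT([n])$, and $\varepsilon$ is a fair sign independent of everything else. Thus we may take $\mG_n=\psi(\mT_n,\varepsilon)$. In the same way $\mU_n$ arises from $\varepsilon$ and a uniform \emph{unlabelled} hierarchy with $n$ leaves, that is, a uniform isomorphism class in $\cT([n])$.

\section{The limiting graphon}

Let $\mD_k$ be uniform among the binary signed hierarchies on $[k]$, and put $\mH_k=\psi(\mD_k)$. Equivalently, $\mD_k$ is a uniform binary hierarchy with independent fair signs. Each binary hierarchy has $2^{k-1}$ plane embeddings, so $\mH_k$ is the graph called $\mH_k^{1/2}$ in~\cite{S19}.

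\begin{definition}\label{def:W}
We write $W_{1/2}$ for a random graphon with $\Ex[\tind(H,W_{1/2})]=\Prob(\mH_k=H)$ for all $k\ge2$ and all graphs $H$ on $[k]$.
\end{definition}

In the next two sections we prove that for every $k\ge2$
\begin{equation}\label{eq:goal}
\mG_n[k]'\convd\mH_k\qquad\text{and}\qquad\mU_n[k]'\convd\mH_k.
\end{equation}
By Lemma~\ref{le:DJ}, this shows that $W_{1/2}$ exists, is unique in law, and is the distributional limit of both models. The last sentence of Theorem~\ref{te:main} follows from Skorokhod's theorem~\cite[Thm.~6.7]{B}, by which convergence in distribution in a separable metric space can be realized almost surely. Apply it to the graphons of $\mG_2,\mU_2,\mG_3,\mU_3,\dots$, and draw each graph from its conditional law given its graphon.

\begin{remark}\label{re:random}
The edge density $Y=\int W_{1/2}$ has mean $1/2$, and $\Ex[Y^2]$ is the probability that both $12$ and $34$ are edges of $\mH_4$. These two pairs share their lowest common ancestor in exactly $2$ of the $15$ binary hierarchies on $[4]$. Hence
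\[
\operatorname{Var}(Y)=\tfrac{2}{15}\cdot\tfrac12+\tfrac{13}{15}\cdot\tfrac14-\tfrac14=\tfrac1{30},
\]
and neither model has a deterministic limit.
\end{remark}

\section{Labelled cographs}

\begin{lemma}\label{le:height}
The height $h_n$ of the leaf $1$ in $\mT_n$ satisfies $h_n\convp\infty$.
\end{lemma}

\begin{proof}
We show that for all integers $h\ge1$ and $d\ge2$
\begin{equation}\label{eq:height}
\Prob(h_n=h)\le\frac{d^h}{n}+\frac{h}{2^d-2}.
\end{equation}
The lemma follows by letting first $n$ and then $d$ tend to infinity.

In any hierarchy, at most $d^h$ leaves of height $h$ have no ancestor with more than $d$ children. By symmetry, the leaf $1$ is one of them with probability at most $d^h/n$.

Now let $T\in\cT([n])$ be such that the leaf $1$ has height $h$ and has an ancestor $A$ with more than $d$ children. Add a vertex to $T$: the union of the child of $A$ containing $1$ with some, but not all, of the other children of $A$. This gives at least $2^d-2$ hierarchies in which the leaf $1$ has height $h+1$. Each of them arises from at most $h$ hierarchies $T$, since $T$ is recovered by deleting one of the $h$ vertices strictly between $\{1\}$ and the root. So there are at most $h\,|\cT([n])|/(2^d-2)$ such $T$, which proves~\eqref{eq:height}.
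\end{proof}

Fix $k\ge2$ and let $n\ge k$. By a \emph{skeleton} we mean a rooted unordered tree with leaves labelled bijectively by $[k]$, in which some internal vertices are \emph{marked}, including all those with only one child. Let $N_\ell$ be the number of skeletons with $\ell$ marked vertices. The skeleton of $T\in\cT([n])$ is the union of the paths from the root to the leaves $1,\dots,k$, where a vertex is marked if it has a child in $T$ outside this union.

Let $L_n$ be the number of marked vertices in the skeleton of $\mT_n$. Give the internal vertices of this skeleton their signs in $(\mT_n,\varepsilon)$, then suppress the vertices with one child and forget the marks. The result is a signed hierarchy $\mD_{n,k}$ on $[k]$. Lowest common ancestors keep their signs, so $\psi(\mD_{n,k})$ is the subgraph of $\mG_n$ induced by $[k]$.

\begin{lemma}\label{le:exact}
Let $D$ be a signed hierarchy on $[k]$ with $r$ vertices, leaves included, and let $e$ be a sign. There is an integer $q\ge0$, depending only on $D$ and $e$, such that whenever $\Prob(L_n=\ell)>0$,
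\begin{equation}\label{eq:exact}
\Prob(\mD_{n,k}=D\mid L_n=\ell,\ \varepsilon=e)=\frac1{N_\ell}\binom{\ell-q+r-1}{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
A skeleton has no non-trivial automorphism, as its leaves are labelled. Fix an ordering of the marked vertices of each skeleton. The hierarchies on $[n]$ with a given skeleton having $\ell$ marked vertices are obtained, each once, as follows. Choose a sequence of $\ell$ non-empty forests of hierarchies whose leaf sets partition $[n]\setminus[k]$, and make the roots of the $i$th forest children of the $i$th marked vertex. The number of choices depends on the skeleton only through $\ell$. Hence, given $L_n=\ell$ and $\varepsilon=e$, the skeleton of $\mT_n$ is uniform among $N_\ell$ possibilities.

We count those that yield $D$. A skeleton that reduces to the hierarchy underlying $D$ is specified by
\begin{itemize}
\item for each vertex $u$ of $D$, the root included, the number $x_u\in\N_0$ of one-child vertices inserted directly above $u$;
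\item for each internal vertex $u$ of $D$, the indicator $b_u\in\{0,1\}$ that $u$ is marked.
\end{itemize}
It has $\sum x_u+\sum b_u$ marked vertices. If $u$ is the root of $D$, its height in the skeleton is $x_u$. Otherwise it lies $x_u+1$ levels below its parent in $D$. The signs therefore agree with those of $D$ if and only if $x_u\equiv p_u\pmod 2$ for every internal $u$, where $p_u\in\{0,1\}$ is determined by $D$ and $e$.

For internal $u$, the map
\[
(x_u,b_u)\longmapsto y_u=x_u-p_u+b_u
\]
is a bijection from $(p_u+2\N_0)\times\{0,1\}$ onto $\N_0$. For leaves put $y_u=x_u$, and let $q=\sum p_u$. The skeletons to be counted then correspond to the vectors $y\in\N_0^r$ with sum $\ell-q$, and there are $\binom{\ell-q+r-1}{r-1}$ of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main} for $\mG_n$]
As $\ell\to\infty$, the binomial coefficient in~\eqref{eq:exact} is asymptotic to $\ell^{r-1}/(r-1)!$. For either $e$, the number $N_\ell$ is the sum of these coefficients over the finitely many $D$. Moreover $r\le2k-1$, with equality exactly when $D$ is binary. Hence the right side of~\eqref{eq:exact}, which does not depend on $n$, tends to $\Prob(\mD_k=D)$ as $\ell\to\infty$.

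At most $k-1$ vertices of a skeleton have more than one child, so $L_n\ge h_n-(k-1)$. Lemma~\ref{le:height} gives $L_n\convp\infty$, and therefore $\mD_{n,k}\convd\mD_k$. The law of $\mG_n$ is invariant under relabelling, so $\mG_n[k]'$ is distributed as $\psi(\mD_{n,k})$. This proves the first half of~\eqref{eq:goal}.
\end{proof}

\section{Unlabelled cographs}

\subsection{A counting estimate}

The \emph{branches} of a hierarchy are the subtrees rooted at the children of its root.

\begin{lemma}\label{le:double}
Among the unlabelled hierarchies with $s\ge2$ leaves, the proportion whose branches are all isomorphic is at most $2^{2-s/2}$.
\end{lemma}

\begin{proof}
Let $a_d$ be the number of unlabelled hierarchies with $d$ leaves, so that $a_1=a_2=1$. For $d\ge2$ we may attach a new leaf to the root, or place the tree and a new leaf below a new root. Both operations are injective, and the degree of the root tells them apart. Hence $a_{d+1}\ge2a_d$ for $d\ge2$, and so $a_d\le2^{d+1-s}a_s$ for $1\le d\le s$.

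A hierarchy with $s$ leaves and isomorphic branches is determined up to isomorphism by one branch, which has at most $s/2$ leaves. Their number is thus at most $\sum_{d\le s/2}a_d\le2^{2-s/2}a_s$.
\end{proof}

\subsection{Symmetries and their blocks}

A \emph{symmetry} on $X$ is a pair $(T,\sigma)$ of a hierarchy $T\in\cT(X)$ and a permutation $\sigma$ of $X$ with $\sigma T=T$. An unlabelled hierarchy with $g$ automorphisms has $|X|!/g$ labellings, so it underlies exactly $|X|!$ symmetries. Consequently, \emph{the isomorphism class of the hierarchy in a uniform symmetry is uniform}.

Let $(\mA_n,\sigma_n)$ be a uniform symmetry on $[n]$. The isomorphism class of $\psi(\mA_n,\varepsilon)$ is distributed as $\mU_n$. The law of $(\mA_n,\sigma_n)$ is invariant under the relabellings $(T,\sigma)\mapsto(\pi T,\pi\sigma\pi^{-1})$. Hence $\mU_n[k]'$ is distributed as the subgraph of $\psi(\mA_n,\varepsilon)$ induced by $[k]$.

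Given a symmetry $(T,\sigma)$ on $[n]$, call a vertex $A\in T$ \emph{fixed} if $\sigma A=A$, and \emph{moved} otherwise. A moved vertex is disjoint from its image, since both are vertices of the same size. It therefore contains no fixed vertex. The moved vertices that are maximal under inclusion are pairwise disjoint, are permuted by $\sigma$, and cover exactly the points $i$ with $\sigma(i)\ne i$. A \emph{block} is a set of one of the forms
\[
\{i\}\ \text{ with }\sigma(i)=i,\qquad\text{or}\qquad \bigcup_{j\ge0}\sigma^jA\ \text{ with $A$ a maximal moved vertex.}
\]
The blocks partition $[n]$ into $\sigma$-invariant sets, and they are determined by $\sigma$ and the moved vertices. A block need not be a vertex of $T$. However,
\begin{equation}\label{eq:blocks}
\text{each moved vertex lies in a block, and each fixed vertex is a union of blocks.}
\end{equation}
Indeed, a fixed vertex that meets a maximal moved vertex $A$ cannot lie inside $A$. So it contains $A$, and hence all $\sigma^jA$.

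Let $I$ be the family of those vertices of $T$ that are contained in a block. It includes all moved vertices, so $(\sigma,I)$ determines the blocks. By~\eqref{eq:blocks}, every vertex outside $I$ is a union of at least two blocks. Viewed as sets of blocks, these vertices are the internal vertices of a hierarchy $Q$ on the set of blocks. We write $\mI_n$ and $\mQ_n$ for $I$ and $Q$ in the case of $(\mA_n,\sigma_n)$.

\begin{lemma}\label{le:contract}
Given $(\sigma_n,\mI_n)$, the hierarchy $\mQ_n$ is uniform among all hierarchies on the set of blocks.
\end{lemma}

\begin{proof}
A symmetry is determined by $(\sigma,I,Q)$. It suffices to show that, for any possible value of $(\sigma,I)$, every hierarchy $Q'$ on the blocks occurs.

Let $T'$ consist of $I$ and the unions of blocks given by the internal vertices of $Q'$. A member of $I$ is contained in, or disjoint from, any union of blocks. Hence $T'$ is a hierarchy on $[n]$. The permutation $\sigma$ preserves the family $I$ and fixes every union of blocks. Thus $(T',\sigma)$ is a symmetry whose moved vertices are the moved members of $I$. It therefore has the given blocks, and its triple is $(\sigma,I,Q')$.
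\end{proof}

\begin{lemma}\label{le:small}
The block $\mB_n$ of $(\mA_n,\sigma_n)$ that contains $1$ satisfies $\Prob(|\mB_n|=s)\le2^{3-s/2}$ for all $s\ge2$.
\end{lemma}

\begin{proof}
Fix a set $B\subseteq[n]$ of size $s$ with $1\in B$. Let $\cE_B$ be the event that $B$ is a fixed vertex of $\mA_n$. If $B$ is a block of $(T,\sigma)$, then by~\eqref{eq:blocks} the pair $(T\cup\{B\},\sigma)$ is a symmetry with the same blocks. This map is at most two-to-one, so
\[
\Prob(\mB_n=B)\le2\,\Prob(\mB_n=B,\ \cE_B).
\]
If $B$ is both a block and a vertex, then its children are the maximal moved vertices $\sigma^jA$ that make it up. The subtree rooted at $B$ then has isomorphic branches.

Now condition only on $\cE_B$. Every vertex not contained in $B$ contains $B$ or is disjoint from it. So the restriction of $(\mA_n,\sigma_n)$ to $B$ may be replaced by any other symmetry on $B$, with the rest unchanged. This restriction is therefore a uniform symmetry on $B$, and the subtree rooted at $B$ has a uniform isomorphism class. Lemma~\ref{le:double} yields
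\[
\Prob(\mB_n=B)\le2^{3-s/2}\,\Prob(\cE_B).
\]
At most one vertex of size $s$ contains $1$, so the events $\cE_B$ are disjoint. Summing over $B$ completes the proof.
\end{proof}

\subsection{Reduction to the labelled case}

\begin{proof}[Proof of Theorem~\ref{te:main} for $\mU_n$]
By invariance under relabelling and Lemma~\ref{le:small},
\[
\Prob(2\in\mB_n)=\frac{\Ex[|\mB_n|]-1}{n-1}=O(1/n).
\]
Hence, for each fixed $m$, the points $1,\dots,m$ lie in distinct blocks with probability tending to one. In particular, the number $M_n$ of blocks satisfies $M_n\convp\infty$.

Fix a graph $H$ on $[k]$. Put $f(m)=\Prob(\mG_m[k]'=H)$ for $m\ge k$, and $f(m)=0$ for $m<k$. Condition on a value of $(\sigma_n,\mI_n)$ for which $1,\dots,k$ lie in distinct blocks $B_1,\dots,B_k$. For distinct $i,j\in[k]$, the common ancestors of $i$ and $j$ in $\mA_n$ correspond bijectively to those of $B_i$ and $B_j$ in $\mQ_n$. The two lowest common ancestors thus have the same height. So $ij$ is an edge of $\psi(\mA_n,\varepsilon)$ if and only if $B_iB_j$ is an edge of $\psi(\mQ_n,\varepsilon)$. By Lemma~\ref{le:contract} and Proposition~\ref{pr:cotree}, the latter graph is a uniform labelled cograph on the $M_n$ blocks. Therefore
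\[
\Prob(\mU_n[k]'=H)=\Ex[f(M_n)]+O(1/n).
\]
The labelled case gives $f(m)\to\Prob(\mH_k=H)$ as $m\to\infty$. Bounded convergence now proves the second half of~\eqref{eq:goal}.
\end{proof}

\end{document}
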